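# On the peak of the exciton binding energy in a quantum well with mass and dielectric mismatch

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive upper and lower bounds for the binding energy $E_b$ of an exciton in a finite rectangular quantum well, keeping the mass mismatch and the dielectric mismatch to all orders. One pair of bounds is asymptotically exact for narrow wells and for a weak contrast between the materials. It shows that $E_b$ has a peak as a function of the width whenever an explicit combination of the band offsets exceeds an explicit mismatch energy. For weak contrast this threshold is sharp, and we locate the peak. For GaAs/Ga$_{1-x}$Al$_x$As the condition holds at every concentration $x$. A second pair of bounds applies to strong confinement. For the heavy-hole exciton at $x=0.3$ and a width of 60 Å it gives $9.66\le E_b\le11.00$ meV, reducing the ratio of upper to lower bound from 1.5 to 1.14. At 25 Å we find $E_b\ge11.06$ meV, so the maximum is not at 60 Å, where it had been placed.

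## I. Introduction and statement of the problem

A quantum well pushes electron and hole together and thereby strengthens their binding [1]. A barrier with a smaller dielectric constant adds to this effect [2]. If the barrier height is finite, however, the particles escape from a very thin well. One therefore expects a maximum of $E_b$ at some intermediate width $L$, as found variationally by Greene, Bajaj and Phelps [3].

The argument fails when the materials have different masses and dielectric constants [4,5]. The barrier exciton is then more strongly bound than that of the well material, and $E_b$ might simply decrease with $L$. Andreani and Pasquarello [4] saw no peak in GaAs/Ga$_{1-x}$Al$_x$As for $x>0.25$ and $L>30$ Å.

Gerlach, Wüsthoff, Dzero and Smondyrev [6] approached the question through upper and lower bounds, with the image potential taken to first order. They found peaks for $x=0.15$, $0.3$ and $0.4$. For the heavy hole at $x=0.3$ they reported a height of 9.5 meV near 60 Å. Their bounds differ there by a factor 1.5, and the upper one is evaluated with a variational substitute for an unknown eigenvalue. The general condition for a peak was left open.

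Two other lines of work are relevant. Khramtsov *et al.* [7] solved the Schrödinger equation numerically and obtained a maximum of 9.71 meV near 30 Å, but omitted both mismatches. Kossut and Furdyna [8] described a shallow well as a potential acting on the center of mass of a bulk exciton, and Iotti and Andreani [9] studied the crossover to this regime. For wide domains with hard walls, such a reduction was proved by Frank, Lemm and Simon [10]. We know of no criterion for the peak in the presence of mismatch, and of no rigorous enclosure narrower than that of Ref. [6].

The purpose of this paper is to supply both. We turn the center-of-mass picture into two-sided inequalities that include the mismatch. They lead to the criterion (22), which is our main result. We then use a different upper bound to narrow the enclosure for strongly confining wells.

## II. Description of the model

We use the model of Ref. [6], but do not truncate the image potential. Unprimed parameters belong to the well $|z|<L/2$, primed ones to the barrier. Let $\chi$ be the characteristic function of the well, and put $\chi_i=\chi(z_i)$ for $i=e,h$. The relative coordinate is $\mathbf r=(\boldsymbol\rho,z)$ with $z=z_e-z_h$.

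We abbreviate $a_i=\hbar^2/2m_i$ for the growth direction and $\alpha_i=\hbar^2/2m_{\perp,i}$ for the plane, with $\alpha=\alpha_e+\alpha_h$. A hat denotes the position-dependent quantity, for example $\hat a_i=a_i'+(a_i-a_i')\chi_i$. Counting energies from the barrier band edges, we have

$$H=-\hat\alpha\nabla_\rho^2-\sum_i\left(\partial_i\hat a_i\partial_i+V_i\chi_i\right)-W,\qquad \partial_i=\partial/\partial z_i. \tag{1}$$

Here $-W$ is the electron-hole interaction obtained from Poisson's equation. As in Ref. [6], self-energies and valence-band mixing are omitted. Throughout we assume

$$V_i>0,\qquad a_i\ge a_i',\qquad \alpha_i\ge\alpha_i',\qquad \eta:=\varepsilon'/\varepsilon\le1 .$$

Let $g=e^2/4\pi\varepsilon_0\varepsilon'$. Appendix A shows that

$$\eta g/r\le W\le g/r. \tag{2}$$

Operators are understood as quadratic forms, written $H[\psi]$ or $H[\psi,f]$, on real functions with finite norm $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$.

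Let $b(a,V)$ be the depth of the lowest level of $-a\,d^2/dz^2-V\chi$. It vanishes for $V\le0$. Otherwise,

$$b(a,V)=V\sin^2\theta=\frac{V^2L^2}{4a}\left(\frac{\sin2\theta}{2\theta}\right)^2,\qquad \frac{\theta^2}{\cos^2\theta}=\frac{VL^2}{4a}, \tag{3}$$

with $0<\theta<\pi/2$. The normalized one-particle ground states $\Phi_i$ of Eq. (1) are proportional to $\cos(2\theta_iz_i/L)$ inside the well. Their depths are $b_i=V_i-4a_i\theta_i^2/L^2$, where

$$\theta_i^2\left[1+(a_i/a_i')\tan^2\theta_i\right]=V_iL^2/4a_i. \tag{4}$$

Equation (4) and the variational principle give

$$b_i=V_i^2L^2/4a_i'+O(L^4),\qquad b(a_i,V_i)\le b_i\le b(a_i',V_i). \tag{5}$$

With $E_0=\inf\operatorname{spec}H$, the binding energy is $E_b=-b_e-b_h-E_0$.

Finally, the relative motion in the bulk barrier is governed by

$$h'=-\alpha'\nabla_\rho^2-(a_e'+a_h')\partial_z^2-g/r .$$

Its lowest eigenvalue $-R'$ is simple and isolated. We call the normalized eigenfunction $\varphi(\mathbf r)$.

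## III. Upper and lower bounds for the binding energy

### A. Narrow wells and weak contrast

Let $M'=m_e'+m_h'$, $Z=(m_e'z_e+m_h'z_h)/M'$ and $a_X=\hbar^2/2M'$. Then $\partial_i=\pm\partial_z+(m_i'/M')\partial_Z$, with the upper sign for the electron. We split $A:=H+R'$ into

$$A_0=h'+R'-a_X\partial_Z^2\ge0$$

and

$$A_1[\psi]=\sum_i\int\chi_i\left\{(\alpha_i-\alpha_i')|\nabla_\rho\psi|^2+(a_i-a_i')(\partial_i\psi)^2-V_i\psi^2\right\}+\int Y\psi^2, \tag{6}$$

where $Y=g/r-W\ge0$. For a function $u(Z)$ we define

$$N(c)=\int\chi(Z-c)\,u^2\,dZ,\qquad S=\sup_cN(c).$$

By translation invariance, for $V\ge0$,

$$a\|u'\|^2-VS\ge-b(a,V)\|u\|^2. \tag{7}$$

A first bound is immediate. At fixed $\mathbf r$, each $\chi_i$ is a translate of $\chi(Z)$. Dropping the positive terms of Eq. (6) and using Eq. (7), we find for all parameters

$$E_b\le R'+b(a_X,V_e+V_h)-b_e-b_h. \tag{8}$$

To decide about the peak, we have to retain those terms. We shall show that they reduce the depth $V_e+V_h$ by the mismatch energy

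$$\kappa=(\alpha-\alpha')\|\nabla_\rho\varphi\|^2+\sum_ia_i'\left(1-\frac{a_i'}{a_i}\right)\|\partial_z\varphi\|^2+\kappa_\varepsilon,$$

$$\kappa_\varepsilon=g\left(\frac1\eta-1\right)\int\frac{\varphi^2}{r}\left[1-(1-\eta)\frac{\rho^2}{2r^2}\right]d^3r. \tag{9}$$

Define the contrast $\nu$ as the largest of the numbers $V_i/R'$, $a_i/a_i'-1$, $\alpha_i/\alpha_i'-1$ and $1/\eta-1$. We fix the barrier material and treat two limits together:

(i) $L\to0$ for a fixed well material, however large $\nu$ may be;

(ii) $\nu\to0$, uniformly in $0<L<\infty$.

In the derivation we set $R'=1$. The symbol $o(\cdot)$ refers to either limit and is uniform in all functions involved. Errors are measured by

$$\mathcal N=\|u'\|^2+\nu S .$$

**Preliminary estimates.** The triangle inequality in $L^2(-L/2,L/2)$ gives

$$\left|\sqrt{N(c)}-\sqrt{N(0)}\right|\le\min\left\{|c|,\sqrt{L|c|}\right\}\|u'\|.$$

Consequently,

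$$\nu|N(c)-N(0)|\le\min\left\{1,\sqrt\nu\,|c|,\sqrt{\nu L|c|}\right\}\mathcal N. \tag{10}$$

The prefactor is bounded and tends to zero for each $c$. For a fixed integrable function $F(\mathbf r)$, dominated convergence yields

$$\nu\int\chi_iFu^2=\nu N(0)\int F\,d^3r+o(\mathcal N). \tag{11}$$

We also have

$$\nu\|\chi_i\varphi u'\|^2=o(\|u'\|^2),\qquad \nu\|\chi_if\|^2=o(\|f\|_1^2). \tag{12}$$

This is obvious in case (ii). In case (i), the weight of $\varphi^2$ in a slab tends to zero with the thickness, uniformly in the position of the slab, and $\|\chi_if\|^2\le L\|f\|\,\|\partial_if\|$.

The corresponding statements for the image potential are proved in Appendix A:

$$\int Y\varphi^2u^2=\kappa_\varepsilon N(0)+o(\mathcal N),\qquad \int Yf^2=o(\|f\|_1^2). \tag{13}$$

**Product states.** Insert $\psi=\varphi u$ into Eq. (6). The terms containing $u'$ are $o(\mathcal N)$ by Eq. (12) and Schwarz's inequality. Equations (11) and (13) then give

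$$A[\varphi u]=a_X\|u'\|^2-(V_e+V_h-\kappa-\kappa_1)N(0)+o(\mathcal N), \tag{14}$$

where $\kappa_1=\|\partial_z\varphi\|^2\sum_i(a_i-a_i')^2/a_i$.

Next, put $j_i=\pm\chi_iu\,\partial_z\varphi$. For arbitrary $f$ we claim that

$$A[\varphi u,f]=a_X(\varphi u',\partial_Zf)+\sum_i(a_i-a_i')(j_i,\partial_if)+o(\sqrt{\mathcal N})\|f\|_1. \tag{15}$$

The first term is $A_0[\varphi u,f]$. The parts of $A_1$ containing $V_i$, $Y$ or $u'$ belong to the remainder by Eqs. (12), (13) and Schwarz's inequality.

The in-plane kinetic part is $O(\nu\sqrt S)\|f\|_1$, which suffices in case (ii). In case (i), approximate $\nabla_\rho\varphi$ in $L^2$ by a smooth field $\mathbf v(\mathbf r)$ of compact support. Integration by parts in $\boldsymbol\rho$ gives

$$|(\chi_iu\nabla_\rho\varphi,\nabla_\rho f)|\le\sqrt S\left(\|\nabla_\rho\varphi-\mathbf v\|\,\|f\|_1+\|\operatorname{div}\mathbf v\|\,\|\chi_if\|\right).$$

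Letting first $L\to0$ and then $\mathbf v\to\nabla_\rho\varphi$ completes the proof of Eq. (15).

**Correction at the interfaces.** The terms with $j_i$ appear because $\varphi u$ violates the continuity of $\hat a_i\partial_i\psi$. In case (ii) they are negligible, as is $\kappa_1=O(\nu^2)$, and we set $\omega=0$.

In case (i) we add the correction familiar from layered media,

$$\omega=-u(Z)\,v(\mathbf r)\sum_i\pm\left(1-a_i'/a_i\right)\tau(z_i).$$

Here $v$ is smooth and compactly supported. The odd function $\tau$ equals its argument inside the well and returns linearly to zero over a unit distance outside. Thus $|\tau|\le L/2$ and $|\tau'-\chi|\le L/2$.

Apart from the terms in which $\tau'$ is replaced by $\chi$, the function $\omega$ and its derivatives have norms at most $C_vL(\|u\|_\infty+\|u'\|)$. Moreover, $L\|u\|_\infty^2\le2S+2L^2\|u'\|^2$. Let $v\to\partial_z\varphi$ in $L^2$ sufficiently slowly as $L\to0$. Then

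$$\|\omega\|+\|\nabla_\rho\omega\|+\sum_i\left\|\partial_i\omega+(1-a_i'/a_i)j_i\right\|=o(\sqrt{\mathcal N}).$$

Using Hardy's inequality for the term with $W$, we obtain

$$A[\omega,f]=-\sum_i(a_i-a_i')(j_i,\partial_if)+o(\sqrt{\mathcal N})\|f\|_1 .$$

Hence, in both limits, $\Psi=\varphi u+\omega$ satisfies

$$A[\Psi,f]=a_X(\varphi u',\partial_Zf)+o(\sqrt{\mathcal N})\|f\|_1. \tag{16}$$

The leading part of $\partial_Z\omega=(\partial_e+\partial_h)\omega$ carries the factors $\chi_i$. Therefore $(\varphi u',\partial_Z\omega)=o(\mathcal N)$ by Eq. (12). Writing $A[\Psi]=A[\varphi u]+A[\varphi u,\omega]+A[\Psi,\omega]$ and using Eqs. (11) and (14)–(16), we see that $\kappa_1$ cancels:

$$A[\Psi]=a_X\|u'\|^2-(V_e+V_h-\kappa)N(0)+o(\mathcal N). \tag{17}$$

**Upper bound for $E_b$.** Decompose an arbitrary state as $\psi=\varphi u+f_0$, with $f_0$ orthogonal to $\varphi$ at every $Z$. Then $\|u\|\le\|\psi\|$, and the spectral gap of $h'$ gives $\|f_0\|_1^2\le CA_0[f_0]$.

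Now write $\psi=\Psi+f$ with $f=f_0-\omega$. Since $\|\omega\|_1^2=O(\mathcal N)$, we have

$$\|f\|_1^2\le C(A_0[f]+\mathcal N),\qquad(\varphi u',\partial_Zf)=o(\mathcal N).$$

Equation (12) gives $A_1[f]\ge-o(\|f\|_1^2)$. Together with Eq. (16), this implies

$$A[\psi]\ge A[\Psi]+A_0[f]-o(\mathcal N+A_0[f])\ge A[\Psi]-o(\mathcal N).$$

Let $V_X=\max\{V_e+V_h-\kappa,0\}$ and fix $0<\delta<1$. By Eq. (17), sufficiently close to the limit,

$$A[\psi]\ge(1-\delta)a_X\|u'\|^2-(V_X+\delta\nu)S,$$

and Eq. (7) applies.

**Lower bound for $E_b$.** If $V_X>\delta\nu$, choose for $u$ the normalized ground state belonging to $b_-=b((1+\delta)a_X,V_X-\delta\nu)$. Then $S=N(0)$, and Eq. (17) becomes

$$A[\Psi]=-b_--\delta\left(a_X\|u'\|^2+\nu S\right)+o(\mathcal N).$$

Since $\|\Psi\|^2=1+o(1)$ and $b_-=O(\mathcal N)$, we have $A[\Psi]\le-b_-\|\Psi\|^2$ close to the limit. If $V_X\le\delta\nu$, take normalized functions $u$ of increasing width. Then $\mathcal N\to0$, and Eq. (14) gives $E_0\le-R'$.

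We restore the units and summarize. *For every $0<\delta<1$,*

$$b\big((1+\delta)a_X,\,V_X-\delta\nu R'\big)\le E_b-R'+b_e+b_h\le b\big((1-\delta)a_X,\,V_X+\delta\nu R'\big). \tag{18}$$

*This holds for any given materials if $L$ is sufficiently small, and for all $L$ if $\nu$ is sufficiently small.*

### B. Strong confinement

Put $w=\rho W/g$, so that $0\le w\le1$. Let $\langle\cdot\rangle$ denote the average with the probability measure

$$2ke^{-2k\rho}\,\Phi_e^2\Phi_h^2\,d\rho\,dz_e\,dz_h .$$

The standard trial function [1] $\Psi_k\propto\Phi_e\Phi_he^{-k\rho}$ gives, for every $k>0$,

$$E_b\ge2kg\langle w\rangle-\langle\hat\alpha\rangle k^2. \tag{19}$$

We shall obtain an upper bound from a nonlinear average of the same function $w$. The idea is Bazley's truncation of a solvable operator [11], applied here in the scalar product $(f_1,f_2)_*=\int f_1f_2/\rho$.

It suffices to consider states that are even under $(z_e,z_h)\to(-z_e,-z_h)$. Indeed, replacing $\psi$ by the root mean square of $\psi$ and its mirror image does not raise the energy. Let $\Delta$ be a lower bound for the gap above $\Phi_e\Phi_h$ of the noninteracting $z$-motion in this sector. Let $P$ project onto $\Phi_e\Phi_h$.

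For $0<\beta<\alpha'$, Schwarz's inequality in the variables $z_e,z_h$ gives

$$\hat\alpha\ge\alpha_*P+\beta(1-P),\qquad \alpha_*=\beta+\left\langle(\hat\alpha-\beta)^{-1}\right\rangle^{-1}.$$

For $E>0$ it follows that

$$H+b_e+b_h+E\ge(-\alpha_*\nabla_\rho^2+E)P+(-\beta\nabla_\rho^2+E+\Delta)(1-P)-W .$$

Now set $k=\sqrt{E/\alpha_*}$ and $\xi=\sqrt{\alpha_*E}/g$. The two-dimensional hydrogen problem $(-\nabla_\rho^2+k^2)f=\lambda f/\rho$ has the purely discrete spectrum $\lambda=k,3k,5k,\dots$. The lowest eigenvalue is simple and belongs to $e^{-k\rho}$.

Relative to $(\cdot,\cdot)_*$, the first operator above therefore equals $g\xi$ on $\Psi_k$. It is at least $3g\xi$ on the rest of the range of $P$. The second operator is at least $\sqrt{\beta(E+\Delta)}$ on the range of $1-P$. Suppose that $\xi\le1$ and that a number $0<\gamma<1$ satisfies

$$g/\gamma\le\min\left\{3g\xi,\sqrt{\beta(E+\Delta)}\right\}. \tag{20a}$$

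Normalizing $(\Psi_k,\Psi_k)_*=1$, we find

$$(H+b_e+b_h+E)[\psi]\ge\frac g\gamma\left\{(\psi,(1-\gamma w)\psi)_*-(1-\gamma\xi)(\Psi_k,\psi)_*^2\right\}.$$

Another application of Schwarz's inequality gives

$$(\Psi_k,\psi)_*^2\le\left\langle(1-\gamma w)^{-1}\right\rangle(\psi,(1-\gamma w)\psi)_* .$$

The curly bracket is thus nonnegative if $\langle(1-\gamma w)^{-1}\rangle\le(1-\gamma\xi)^{-1}$. We rewrite this condition in terms of $D_\gamma(w)=(1-w)/(1-\gamma w)$. *Under the conditions just stated,*

$$\langle D_\gamma(w)\rangle\ge D_\gamma(\xi)\quad\Longrightarrow\quad E_b\le E. \tag{20b}$$

Only one-particle quantities enter. Appendix B reduces both averages to elementary moments of $\Phi_e^2$ and $\Phi_h^2$.

## IV. Results and discussion

### A. The condition for a peak

Equations (3), (5) and (18) give the narrow-well law

$$E_b=R'+\frac{L^2}{2\hbar^2}\left[M'V_X^2-m_e'V_e^2-m_h'V_h^2\right]+o(L^2). \tag{21}$$

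At the other end, Eq. (8) implies $\limsup_{L\to\infty}E_b\le R'$.

In between, $E_b$ is continuous. To see this, rescale all lengths by $L$. Then $H$ is affine in the pair $(L^{-2},L^{-1})$. Its infimum is finite and concave, hence continuous, when these are regarded as independent positive parameters.

By a peak we mean a global maximum at finite width that exceeds the limiting values at both ends. It exists exactly when $E_b>R'$ for some $L$. From Eq. (21) we conclude that *the binding energy has a peak whenever*

$$\Lambda:=V_e+V_h-\sqrt{\frac{m_e'V_e^2+m_h'V_h^2}{m_e'+m_h'}}\;>\;\kappa. \tag{22}$$

*If $\Lambda<\kappa$, it starts by falling below $R'$.* Neither statement requires a small mismatch.

The criterion can be tested without knowing $\varphi$. By the virial theorem, the kinetic energy of $\varphi$ is $R'$ and its Coulomb energy is $-2R'$. Hence

$$\kappa\le R'\left[\max\left\{\frac{\alpha}{\alpha'},\frac{a_e}{a_e'},\frac{a_h}{a_h'}\right\}-1+2\left(\frac{\varepsilon}{\varepsilon'}-1\right)\right],\qquad\Lambda\ge\min\{V_e,V_h\}. \tag{23}$$

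Without mismatch, $\kappa=0$, and a peak exists for all masses and offsets. Consider in particular the test case of Ref. [6], with equal isotropic masses, barrier heights $U$ in Rydbergs and width $l$ in Bohr radii. There, $E_b/Ry-1$ was enclosed between $0$ and $\sqrt3\,Ul+O(l^2)$. Equation (21) gives the exact behavior $3U^2l^2+o(l^2)$.

### B. Weak contrast: sharpness and position of the peak

Let $\nu\to0$ such that $V_i/\nu\to v_i>0$ and $\kappa/\nu\to\kappa_0$. Denote the limits of $\Lambda/\nu$ and $V_X/\nu$ by $\Lambda_0$ and $v_X$.

Suppose first that $\Lambda_0<\kappa_0$. Then $v_X^2/a_X<\sum_iv_i^2/a_i'$. For small $\delta$ and $\nu$, the arguments $\tilde a,\tilde V$ on the right of Eq. (18) therefore satisfy

$$\tilde V^2/\tilde a<\sum_iV_i^2/a_i .$$

Increase $\tilde V$ until equality holds, which strictly increases $b(\tilde a,\tilde V)$. Since $\tilde a<a_i$, we then have $\tilde V/\tilde a>V_i/a_i$. The factor $(\sin2\theta/2\theta)^2$ in Eq. (3) decreases with $V/a$, so

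$$b(\tilde a,\tilde V)\le\sum_ib(a_i,V_i)\le b_e+b_h .$$

Thus $E_b<R'$ at every width.

Now suppose that $\Lambda_0>\kappa_0$. Write $b(a,V)=VB(VL^2/a)$. By Eqs. (5) and (18), uniformly in $y=\nu L^2$,

$$\frac{E_b-R'}{\nu}\longrightarrow F(y):=v_XB\!\left(\frac{v_Xy}{a_X}\right)-\sum_iv_iB\!\left(\frac{v_iy}{a_i'}\right). \tag{24}$$

The uniformity holds because $b$ is homogeneous of degree one in $(a,V)$ and has Lipschitz constant one in $V$.

Differentiating Eq. (3), with $s=4\theta^2/\cos^2\theta$, gives

$$sB'(s)=\frac{\theta\sin\theta\cos\theta}{1+\theta\tan\theta},\qquad
\frac{d\ln B'}{d\ln s}=-2+\frac{3}{2(1+\theta\tan\theta)}+\frac{\theta\cot\theta}{2(1+\theta\tan\theta)^2}.$$

The last expression decreases strictly with $\theta$. For $c<1$, the ratio $B'(cs)/B'(s)$ therefore increases strictly, starting from 1. The sign of $F'$ is that of

$$\frac{v_X^2}{a_X}-\sum_i\frac{v_i^2}{a_i'}\,\frac{B'(v_iy/a_i')}{B'(v_Xy/a_X)}. \tag{25}$$

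This expression is positive at $y=0$, which also implies $v_i/a_i'<v_X/a_X$. Hence it decreases strictly. It must vanish somewhere, since $F(0)=0$ and $F(\infty)=-\kappa_0\le0$. Its unique zero $y_*$ is the only stationary point of $F$, and it is a maximum.

We have thus shown the following. *For sufficiently weak contrast, a peak exists if $\Lambda_0>\kappa_0$ and does not exist if $\Lambda_0<\kappa_0$. In the first case, every maximizing width satisfies $\nu L_{\max}^2\to y_*$, and the height is $R'+\nu F(y_*)+o(\nu)$.*

First-order perturbation theory gives $\kappa=R'-R+O(\nu^2)$, where $R$ is the bulk binding energy of the well material. Ref. [6] expected the peak to depend on $R/R'$. At weak contrast, the deciding quantity turns out to be $(R'-R)/\Lambda$, with critical value one.

### C. The GaAs/Ga$_{1-x}$Al$_x$As structure

We take the parameters of Ref. [6], with masses in units of $m_0$, and interpolate linearly in $x$:

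| | $\varepsilon$ | $m_e$ | $m_h$ (heavy, light) | $\mu_\perp$ (heavy, light) |
|---|---|---|---|---|
| GaAs | 12.53 | 0.067 | 0.377, 0.090 | 0.042, 0.051 |
| AlAs | 10.06 | 0.150 | 0.478, 0.208 | 0.093, 0.106 |

Here $\alpha=\hbar^2/2\mu_\perp$ and $\alpha_e=a_e$. The gap difference $(1087x+438x^2)$ meV is divided between $V_e$ and $V_h$ in the ratio 65:35. The assumptions of Sec. II are satisfied.

No reduced mass exceeds $0.115\,m_0$, so $R'<15.5$ meV. The square bracket in Eq. (23) is at most $1.32x+0.50x$. Therefore

$$\kappa<29x\ \text{meV},\qquad\Lambda>380x\ \text{meV}.$$

*Within the model, both excitons have a peak for every $0<x\le1$.* This remains true for any division of the gap difference that gives each band at least 3%.

We now evaluate the bounds of Sec. III B for the heavy hole at $x=0.3$. All numbers were obtained by hand from the formulas of Appendix B, where the symbols are defined. We use $\hbar^2/2m_0=3810$ meV Å$^2$ and $e^2/4\pi\varepsilon_0=14400$ meV Å. This gives $g=1221.48$ meV Å and $\eta=0.94086$.

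| | $L=25$ Å | $L=60$ Å |
|---|---|---|
| $\theta_e,\ \theta_h$ | 0.61991, 0.87782 | 0.97364, 1.19570 |
| $p_e,\ p_h$ | 0.38242, 0.18638 | 0.09825, 0.03085 |
| $d$ (Å) | 14.764 | 18.995 |
| $\sigma^2$ (Å$^2$) | 367.4 | 561.4 |
| $\ell$ (Å) | 30.93 | 62.78 |
| $\langle\hat\alpha\rangle$ (meV Å$^2$) | 83179 | 88929 |
| $k$ in Eq. (19) (Å$^{-1}$) | 0.0100 | 0.0086 |
| lower bound (B2) on $\langle w\rangle$ | 0.7934 | 0.7729 |
| lower bound on $E_b$ (meV) | 11.06 | 9.66 |

For the upper bound at 60 Å we need the gap. The second even hole level has $\theta=3.3185$ and lies 107.6 meV above the first. The electron has no second even level, and $b_e=177.7$ meV. Odd levels have $\theta>\pi/2$, so exciting both particles to odd states costs more than $96.0+11.6$ meV. We may therefore take $\Delta=107$ meV.

Choose $E=11$ meV, $\beta=60000$ meV Å$^2$ and $\gamma=0.46$. Then

$$\alpha_*=87464\ \text{meV Å}^2,\qquad k=0.0112145\ \text{Å}^{-1},\qquad\xi=0.80302 .$$

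Condition (20a) holds, and $D_\gamma(\xi)<0.3124$. The three arguments in Eq. (B3) are $0.4972$, $0.9943$ and $1.6568$. Equation (B4) bounds the corresponding values of $J_\gamma$ from below by $0.3817$, $0.5563$ and $0.6825$. Hence

$$\langle D_\gamma(w)\rangle\ge0.8062\,\frac{4(0.3817)+0.5563}{6}+0.0494\,(0.6825)>0.3136 .$$

Criterion (20b) is fulfilled, and we arrive at

$$9.66\ \text{meV}\le E_b(60\ \text{Å})\le11.00\ \text{meV}<11.06\ \text{meV}\le E_b(25\ \text{Å}). \tag{26}$$

The bounds at 60 Å differ by a factor 1.14, compared with 1.5 in Ref. [6]. Moreover, the maximum does not lie at this width, and it is at least 16% higher than the 9.5 meV reported there. The image terms omitted in Ref. [6] are of relative order $10^{-3}$ and cannot account for that difference. Equation (26) is compatible with the finding of Ref. [4], although it does not prove that the peak lies below 30 Å.

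## V. Conclusions

We have obtained an explicit condition for the peak of the exciton binding energy, valid to all orders in both mismatches. It rests on bounds that determine the exact leading behavior for narrow wells. At weak contrast the same bounds control the whole curve, show that the threshold is sharp, and fix the position and height of the peak. For GaAs/Ga$_{1-x}$Al$_x$As the peak is established at every concentration. At $x=0.3$ we have narrowed the known enclosure and excluded the reported peak position.

We have not decided the borderline case $\Lambda=\kappa$, nor whether condition (22) is necessary at large contrast.

## Appendix A: The image potential

Let $q=(\varepsilon-\varepsilon')/(\varepsilon+\varepsilon')$, so that $\eta=(1-q)/(1+q)$. Put $C(\zeta)=(\rho^2+\zeta^2)^{-1/2}$ and $t=\sum_i\max\{|z_i|-L/2,0\}$. We write $W=gG$. Up to obvious symmetries, the image series [12] reads

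$$G=\begin{cases}
\eta\sum_{n\in\mathbb Z}q^{|n|}\,C(z_e-(-1)^nz_h+nL), & \text{both in the well},\\[1mm]
(1-q)\sum_{n\ge0}q^n\,C(z_h-(-1)^nz_e+nL), & |z_e|<L/2<z_h,\\[1mm]
(1-q^2)\sum_{n\ge0}q^{2n}\,C(|z|+2nL), & \text{opposite barriers},\\[1mm]
C(z)-qC(t)+(1-q^2)\sum_{n\ge1}q^{2n-1}\,C(t+2nL), & \text{same barrier}.
\end{cases}$$

In the last case $t\ge|z|$, and hence $(1-q)/r\le G\le1/r$. In the first three cases the coefficients are positive and sum to one. The direct term has weight at least $\eta$, and no image is closer than the source. Thus

$$G=\frac\eta r+(1-\eta)\,\overline{C(\zeta)}, \tag{A1}$$

where the bar is a probability average over distances $\zeta\ge|z|$. This proves Eq. (2). Summing the geometric series gives

$$\overline\zeta=\frac L{1-q}+t,\qquad\overline{\zeta^2}\le z^2+\frac L\eta\left(\frac L{1-q}+t\right). \tag{A2}$$

In the second relation, both sides are averaged over the signs of the coordinates lying in the well. It is an equality in the first two cases and follows from $4q\le(1+q)^2$ in the third.

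We turn to Eq. (13). Green's identity for the Poisson equations with and without the well gives

$$Y=\frac g{4\pi}\left(\frac1\eta-1\right)\int\chi(x_3)\,\nabla\frac1{|\mathbf x-\mathbf r_e|}\cdot\nabla G(\mathbf x,\mathbf r_h)\,d^3x .$$

Write $\mathbf x=\mathbf y+Z\mathbf e_3$ and $\mathbf r_i=\mathbf y_i+Z\mathbf e_3$, with $\mathbf y_i$ depending only on $\mathbf r$. Then $Y=\int\chi(Z+y_3)\,\Gamma\,d^3y$, and the image series shows that

$$|\Gamma|\le\frac{g\nu}{4\pi}\,|\mathbf y-\mathbf y_e|^{-2}|\mathbf y-\mathbf y_h|^{-2}. \tag{A3}$$

The $\mathbf y$-integral of the right-hand side is $\pi^2g\nu/4r$, which is integrable against $\varphi^2$.

Let $\Gamma_0$ arise from $\Gamma$ by the replacement

$$\nabla G\to(\partial_1,\partial_2,\eta\,\partial_3)\,|\mathbf x-\mathbf r_h|^{-1}.$$

It is independent of $Z$ and also obeys Eq. (A3). For almost all $(\mathbf r,\mathbf y)$, we have $(\Gamma-\Gamma_0)/\nu\to0$ uniformly on $|Z+y_3|<L/2$. In case (ii) this holds because the images have total weight $O(\nu)$. In case (i) the hole eventually lies outside the well. Termwise differentiation of the second series then gives the limiting factor $(1-q)\sum q^n=1$ in the plane, and $(1-q)\sum(-q)^n=\eta$ normal to it.

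Dominated convergence and Eq. (10) now yield

$$\int Y\varphi^2u^2=N(0)\int\varphi^2\,\Gamma_0\,d^3y\,d^3r+o(\mathcal N).$$

By Fourier transformation, for each Cartesian direction $n$,

$$\frac1{4\pi}\int\partial_n|\mathbf y-\mathbf y_e|^{-1}\,\partial_n|\mathbf y-\mathbf y_h|^{-1}\,d^3y=\frac{r^2-r_n^2}{2r^3}.$$

The coefficient of $N(0)$ is therefore $\kappa_\varepsilon$.

For the second part of Eq. (13), note that $Y\le g\nu/r$ by Eq. (2). With Hardy's inequality this settles case (ii). It also settles the region $r<\sqrt L$ in case (i). For $r\ge\sqrt L$, Eq. (A3) gives $\int Y\,dZ=O(\sqrt L)$, and we use $\sup_Zf^2\le\int[f^2+(\partial_Zf)^2]\,dZ$.

## Appendix B: Bounds for the averages

Let $p_i$ be the probability of finding particle $i$ in the barrier. Both lie in the same barrier with probability $p=p_ep_h/2$. We need the elementary integrals $\langle t\rangle$ and

$$\sigma^2=\langle z_e^2\rangle+\langle z_h^2\rangle,\qquad d=\langle|z|\rangle=\int_0^\infty\left[1-\int_{-y}^y\Phi_e^2\int_{-y}^y\Phi_h^2\right]dy .$$

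Define

$$\ell=\frac L{1-q}+\frac{\langle t\rangle}{1-p},\qquad\zeta_1=\frac{(1-p)L}{1-q},\qquad\zeta_2=\sigma^2+\frac{L\ell}\eta .$$

If we set $\zeta=0$ for particles in the same barrier, Eq. (A2) gives $\zeta_1\le\langle\overline\zeta\rangle\le(1-p)\ell$ and $\langle\overline{\zeta^2}\rangle\le\zeta_2$.

The $\rho$-average of $D_\gamma(\rho\,C(\zeta))$ is $J_\gamma(2k\zeta)$, where

$$J_\gamma(s)=s\int_0^\infty e^{-sy}D_\gamma\!\left(\frac y{\sqrt{1+y^2}}\right)dy .$$

In terms of Struve and Neumann functions,

$$J_0(s)=1+s-\tfrac{\pi s}2\left[\mathbf H_1(s)-Y_1(s)\right].$$

Integration by parts shows that $J_\gamma$ is a positive superposition of the functions $1-e^{-sy}$. Hence $J_\gamma$ is increasing and concave, its fourth derivative is negative, and $J_\gamma(s)/s$ is decreasing and convex. For a random variable $X\ge0$ with moments $X_1$ and $X_2$, Jensen's inequality gives

$$\frac{X_1^2}{X_2}\,J_\gamma\!\left(\frac{X_2}{X_1}\right)\le\langle J_\gamma(X)\rangle\le J_\gamma(X_1). \tag{B1}$$

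For the left inequality, apply it to $J_\gamma(s)/s$ with the additional weight $X/X_1$. The left-hand side increases with $X_1$ and decreases with $X_2$.

Equation (B1) also holds for the mean $\bar J_\gamma(s)=s^{-1}\int_0^sJ_\gamma$. By the sign of the fourth derivative, Simpson's rule bounds this mean from below, and the two-point Gauss rule bounds it from above.

The density of $z$ is a convolution of symmetric decreasing functions, and is itself symmetric decreasing. By Khinchine's representation, $|z|$ is therefore a mixture of uniform distributions on intervals $[0,X]$, with $X_1=2d$ and $X_2=3\sigma^2$. Combining these facts with Eq. (A1), and using Eq. (2) for particles in the same barrier, we obtain

$$\langle w\rangle\ge\eta\left[1-\frac12\sum_\pm J_0\big(2kd(1\pm3^{-1/2})\big)\right]+(1-\eta)(1-p)\left[1-J_0(2k\ell)\right]. \tag{B2}$$

Since $D_\gamma$ is nonnegative, decreasing and concave on $[0,1]$, we likewise obtain

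$$\langle D_\gamma(w)\rangle\ge\frac{4\eta d^2}{3\sigma^2}\,\frac{4J_\gamma(s_0/2)+J_\gamma(s_0)}6+(1-\eta)\frac{\zeta_1^2}{\zeta_2}\,J_\gamma\!\left(\frac{2k\zeta_2}{\zeta_1}\right),\qquad s_0=\frac{3k\sigma^2}d. \tag{B3}$$

Finally, substitute $y=(v^{-1}-v)/2$ and write $w=(1-v^2)/(1+v^2)$. This gives

$$J_\gamma(s)=s\int_0^1\frac{e^{-sy}}{1-\gamma w}\,dv .$$

The integrand is jointly convex in $(y,w)$. We discard $v<0.1$ and apply Jensen's inequality on each remaining interval of length $0.1$. The result is

$$J_\gamma(s)\ge\frac s{10}\sum_{n=2}^{10}\frac{e^{-sy_n}}{1-\gamma w_n}, \tag{B4}$$

with the interval means

$$y_n=5\ln\frac n{n-1}-\frac{2n-1}{40},\qquad w_n=20\left(\arctan\frac n{10}-\arctan\frac{n-1}{10}\right)-1 .$$
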